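\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ps}{\mathbb P_{\mathcal S}}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ct}{\mathrm{cont}}
\newcommand{\bp}{\mathrm{BP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf 1}

\title[Preferential attachment with vertex removal]{Preferential Attachment Trees with Vertex Removal: Power Laws and Persistence when only Alive Children Count}
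\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a random tree in which a vertex with $k$ \emph{alive} children attracts a new child with weight $b(k)$ and is removed with weight $d(k)$. Deijfen proposed this model in 2010. It was expected to behave like preferential attachment with vertex death, where dead children continue to count. We show that it has a different phase diagram, governed by the lifetime $L$ of a vertex, whose law solves a fixed-point equation.

Suppose that $b(k)/k\to\beta$ and $d(k)\to d^*$, with mild error terms. The degree distribution is a power law if and only if $d^*<\infty$ and $\beta\E L>1$. In that case we find its exponent, and the orders of the maximum degree and of the label that attains it. Apart from some boundary cases, the maximum degree is persistent if and only if, in addition, $\P(L>t)=O(e^{-d^*t})$. When the death rates stay away from zero, no sublinear attachment function gives persistence. For constant death rates we obtain an explicit necessary and sufficient condition that does not require $b(k)/k$ to converge. At criticality, it replaces the classical exponent $1/2$ by $2/3$. The model is not a Crump-Mode-Jagers process, and our starting point is a strong law for branching processes in which reproduction depends on the descendants.
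\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a vertex leaves a network, its edges leave with it. A web page loses the links from pages that are taken down, and an account loses the followers who quit. If both the attractiveness of a vertex and its risk of removal depend on its degree, this creates feedback. A vertex depends on how long its neighbours last, they depend on how long their neighbours last, and so on.

Rigorous work on preferential attachment with removal has mostly avoided this feedback, in one of two ways. The first is to remove vertices uniformly at random, as in the linear models of Cooper, Frieze and Vera~\cite{CFV} and Chung and Lu~\cite{CL}. Degree-dependent removal has been studied mainly by mean-field approximations and simulations~\cite{KR,BBK}. The second is to let dead children keep counting towards the degree. This gives Deijfen's model of \emph{Preferential Attachment with Vertex Death} (PAVD)~\cite{Dei}, which embeds in a Crump-Mode-Jagers (CMJ) branching process. In~\cite[Section 5]{Dei}, Deijfen also introduced the model in which the feedback is present.

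\begin{definition}[Preferential Attachment with Vertex Removal, PAVR]\label{def:model}
Let $b\colon\N_0\to(0,\infty)$ and $d\colon\N_0\to[0,\infty)$. The tree $T_1$ consists of the vertex $1$, and the set of alive vertices is $\cA_1=\{1\}$. For $v\in\cA_n$, let $\deg_n(v)$ be the number of children of $v$ \emph{that belong to $\cA_n$}. If $\cA_n\ne\varnothing$, then $(T_{n+1},\cA_{n+1})$ results from one of the following moves, chosen with probability proportional to its weight. For each $v\in\cA_n$:
\begin{itemize}
\item with weight $b(\deg_n(v))$, a new alive vertex $n+1$ becomes a child of $v$;
\item with weight $d(\deg_n(v))$, the vertex $v$ leaves the alive set, while its alive children stay in it.
\end{itemize}
If $\cA_n=\varnothing$, the process stops.
\end{definition}

Deijfen wrote down an integral formula for the limiting degree distribution of this model and found it intractable. Her simulations suggested the same qualitative behaviour as in the PAVD model.

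A finer question is \emph{persistence}: does the maximum degree belong to one of the oldest alive vertices? Without death, and for suitably regular $b$, it does exactly when
\begin{equation}\label{eq:classical}
\sum_{k\geq0}b(k)^{-2}<\infty,
\end{equation}
see~\cite{DM,Gal,BB,Iy1}, and see~\cite{Iy2} for a counterexample with irregular $b$. Heydenreich and Lodewijks~\cite{HL} and Lodewijks~\cite{Lod} showed, under technical assumptions, that~\eqref{eq:classical} remains the threshold in the `rich are old' regime of the PAVD model. The article~\cite{HL} ends by asking about the PAVR model, with the expectation that its degree distribution and its persistence behaviour do not differ significantly.

\textbf{Our contribution.} We determine both properties and find that they do differ. Let $L$ be the lifetime of a vertex in continuous time, and let $\beta$ be the asymptotic slope of $b$. Hubs exist only when $\beta\E L>1$. Below this threshold, a vertex of high degree loses children faster than it replaces them, and neither the power law nor persistence survives. For example, take $b(k)=(k+1)^\gamma$ with $\gamma\in(1/2,1)$ and a small constant death rate. The PAVD model is persistent~\cite{Lod}, and the PAVR model is not. Above the threshold the degrees follow a power law, and a second transition, determined by the tail of $L$, decides persistence.

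These results do not require a closed formula for the degree distribution. We describe the alive children of a vertex as a queue whose service times have the law of $L$, and analyse this queue with Lyapunov functions built from that law. To pass from one vertex to the whole tree, we prove a strong law for branching processes with feedback from descendants.

\textbf{Structure of the paper.} Section~\ref{sec:results} contains the results, Section~\ref{sec:method} the embedding and the strong law, and Section~\ref{sec:heur} an informal explanation. Section~\ref{sec:prelim} collects facts about the queue. Section~\ref{sec:old} locates the oldest vertex. Sections~\ref{sec:hub} and~\ref{sec:turn} treat the two sides of the threshold, and Section~\ref{sec:proofs} assembles the main theorems. Constant death rates are the subject of Section~\ref{sec:const}. Section~\ref{sec:disc} lists what remains open.

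\textbf{Notation.} We write $\N_0=\{0,1,\ldots\}$, $x^+=\max\{x,0\}$, $\E[X;\cE]=\E[X\ind_\cE]$ and $0\cdot\infty=0$. The constants $c,C\in(0,\infty)$ may change from line to line. They may depend on $b$, $d$ and parameters that are held fixed. A sequence $(X_n)$ is \emph{tight} if $\limsup_n\P(|X_n|>x)\to0$ as $x\to\infty$.

\section{Results}\label{sec:results}

Let $\cS$ be the event that $\cA_n\neq\varnothing$ for all $n$, and let $\Ps=\P(\cdot\mid\cS)$. On $\cS$, define
\[
O_n=\min\cA_n,\qquad D_n=\max_{v\in\cA_n}\deg_n(v),\qquad I_n=\min\{v\in\cA_n:\deg_n(v)=D_n\}.
\]
Following~\cite{HL}, \emph{persistence} and \emph{lack of persistence} mean, respectively,
\begin{align}
&(I_n/O_n)_{n\in\N}\text{ is tight under }\Ps,\tag{P}\label{P}\\
&I_n/O_n\to\infty\text{ in $\Ps$-probability}.\tag{NP}\label{NP}
\end{align}

Our results are stated in terms of a queue. It starts empty, and $Y_t$ is the number of customers present at time $t$. Customers arrive at rate $b(Y_t)$ and stay for i.i.d.\ times. We require the tail $F$ of these service times to satisfy
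\begin{equation}\label{eq:FP}
F(t)=\E e^{-\Lambda_t},\qquad\text{where }\Lambda_t=\int_0^td(Y_u)\dd u.
\end{equation}
This equation has a unique solution, which can be computed by iteration (Proposition~\ref{prop:embed}). Let $L\in(0,\infty]$ satisfy $\P(L>t\mid Y)=e^{-\Lambda_t}$, so that $F(t)=\P(L>t)$. Define
\[
\mu(t)=\E[b(Y_t);L>t],\qquad \widehat\mu(\theta)=\int_0^\infty e^{-\theta t}\mu(t)\dd t,\qquad \ell(\theta)=\int_0^\infty e^{-\theta t}F(t)\dd t.
\]

\subsection{Assumptions}
Throughout, we assume that $b(k)\le B(k+1)$ for some constant $B$ and all $k$. The Malthusian condition is
\begin{equation}\tag{Ma}\label{Ma}
\widehat\mu(\lambda)=1\text{ for some }\lambda>0,\quad\text{and}\quad\widehat\mu(\theta)<\infty\text{ for some }\theta\in(0,\lambda).
\end{equation}
From now on $\lambda$ denotes this solution.

\medskip\noindent\textbf{Assumption (Reg).} The limits $\beta=\lim_k b(k)/k\in[0,\infty)$ and $d^*=\lim_kd(k)\in[0,\infty]$ exist. If $\beta>0$ and $d^*<\infty$, then for some $\eta\in(0,1]$,
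\[
b(k)=\beta k+O(k^{1-\eta})\qquad\text{and}\qquad d(k)=d^*+O(k^{-\eta}).
\]

Under (Reg), the model is in the \emph{hub regime} if
\begin{equation}\tag{Hub}\label{Hub}
d^*<\infty\qquad\text{and}\qquad\beta\,\E L>1,
\end{equation}
and in the \emph{turnover regime} otherwise. In the hub regime, $\alpha>0$ denotes the unique solution of $\beta\ell(\alpha)=1$.

\subsection{Main results}
We begin with the growth of the tree. Under~\eqref{Ma}, let $t_n=\lambda^{-1}\log n$, and let $s(t)\in[0,t]$ be the unique solution of
\begin{equation}\label{eq:s}
e^{\lambda s(t)}F(t-s(t))=1.
\end{equation}

\begin{theorem}[Survival, degrees and the oldest vertex]\label{thm:growth}
We have $\P(\cS)>0$ if and only if $\widehat\mu(0)>1$. Under \textup{(Reg)}, this is also equivalent to~\eqref{Ma}. If~\eqref{Ma} holds, then $\Ps$-almost surely, for all $k\in\N_0$,
\begin{equation}\label{eq:pk}
\frac{|\{v\in\cA_n:\deg_n(v)=k\}|}{|\cA_n|}\longrightarrow p_k:=\frac1{\ell(\lambda)}\int_0^\infty e^{-\lambda t}\,\P(Y_t=k,L>t)\dd t.
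\end{equation}
Moreover, $\log O_n-\lambda s(t_n)$ is tight under $\Ps$.
\end{theorem}

\begin{remark}
Formula~\eqref{eq:pk} is in essence the one in~\cite[Section 5]{Dei}, where it is derived from Nerman's theorem~\cite{Ner}. That theorem requires different individuals to reproduce independently, which is not the case here. Theorem~\ref{thm:slln} provides the replacement.
\end{remark}

\begin{theorem}[Power laws]\label{thm:power}
Assume \textup{(Reg)} and $\widehat\mu(0)>1$.
\begin{enumerate}
\item In the hub regime, $\kappa:=(\lambda+d^*)/\alpha$ exceeds one and $\sum_{j\ge k}p_j=\Theta(k^{-\kappa})$. The sequences
\[
\log D_n-\frac1\kappa\log n\qquad\text{and}\qquad\log I_n-\frac{d^*}{\lambda+d^*}\log n
\]
are tight under $\Ps$.
\item In the turnover regime, $(p_k)$ has finite moments of all orders, and $\log D_n/\log n\to0$ in $\Ps$-probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[Persistence]\label{thm:pers}
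Assume \textup{(Reg)}, $\widehat\mu(0)>1$ and $(\beta,d^*)\ne(0,0)$. In the critical case where $d^*<\infty$ and $\beta\E L=1$, assume also that $d^*>0$ and $b(k)=\beta k+o(\sqrt k)$. Then~\eqref{P} holds if and only if
\begin{equation}\label{eq:crit}
d^*<\infty,\qquad\beta\,\E L>1,\qquad\text{and}\qquad\sup_{t\ge0}e^{d^*t}\,\P(L>t)<\infty.
\end{equation}
When~\eqref{eq:crit} fails, \eqref{NP} holds.
\end{theorem}

Below the threshold, the rates need not converge.

\begin{theorem}[Lack of persistence without regularity]\label{thm:sub}
Suppose that $\widehat\mu(0)>1$ and $\liminf_kd(k)>0$. Then $\E L<\infty$. If $\E L\cdot\limsup_kb(k)/k<1$, or if $d(k)\to\infty$, then~\eqref{Ma} and~\eqref{NP} hold. In particular, \eqref{NP} holds whenever $b(k)=o(k)$.
\end{theorem}

\begin{remark}
If $d^*=0$, the last condition in~\eqref{eq:crit} is automatic. In this case Proposition~\ref{prop:escape} reveals a gap: under (Reg) with $\beta>0$, either $\E L\le1/\beta$ or $\P(L=\infty)>0$.
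\end{remark}

\subsection{Special case: constant death rates}
For $d\equiv\delta$ we can allow irregular $b$ and treat the whole critical case. Set $w_{-1}=v_{-1}=0$ and, for $k\in\N_0$,
\begin{equation}\label{eq:wv}
w_k=\frac{1+\delta k\,w_{k-1}}{b(k)},\qquad v_k=w_k^2+\frac{\delta k}{b(k)}\,v_{k-1}.
\end{equation}

\begin{theorem}[Constant death rates]\label{thm:const}
Let $d\equiv\delta>0$ and assume~\eqref{Ma}. Then~\eqref{P} holds if and only if $\sum_kv_k<\infty$.
\end{theorem}

Putting $\delta=0$ in~\eqref{eq:wv} gives $v_k=b(k)^{-2}$, so this series is the counterpart of~\eqref{eq:classical}.

\begin{corollary}[The critical window]\label{cor:23}
Let $\delta,\gamma\in(0,1)$, $d\equiv\delta$ and $b(k)=\delta k+(k+1)^\gamma$. Then~\eqref{P} holds if and only if $\gamma>2/3$.
\end{corollary}

\textbf{Examples.} Equation~\eqref{eq:FP} gives $1/\sup d\le\E L\le1/\inf d$. The last condition in~\eqref{eq:crit} holds if $d(k)\ge d^*$ for all $k$, and fails if $b(0)+d(0)<d^*$.

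Take $b(k)=k+1$ and $d\equiv\delta>0$. Solving the linear differential equation for $\E Y_t$ gives
\[
\widehat\mu(\theta)=\frac{\theta+2\delta}{(\theta+\delta)(\theta+2\delta-1)}\qquad\text{for }\theta\geq0,\ \theta>1-2\delta.
\]
Hence survival is possible exactly when $\delta<3/2$. For $\delta<1$ there is persistence and a power law with $\kappa=(\lambda+\delta)/(1-\delta)$. For $1\le\delta<3/2$ both are lost. The PAVD model with these rates has $\kappa=2$ throughout its supercritical phase~\cite[Example 1]{Dei}. Deijfen simulated $\delta=1/2$, for which we obtain $\kappa=(3+\sqrt{17})/2$.

Next take $b(k)=\beta k+a$, with $d(0)<d^*$ and $d(k)=d^*$ for $k\ge1$. Suppose that $\beta>2d^*$ and $0<a<d^*-d(0)$. Then $\alpha>d^*$, so that $\widehat\mu(0)=\infty$ by Proposition~\ref{prop:escape}. The degrees follow a power law, and yet~\eqref{NP} holds. This is the analogue of the `rich die young' regime of~\cite{HL}.

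\subsection{Related work}
Fayolle, Krikun and Lasgouttes~\cite{FKL} studied trees in which $b$ is constant and only leaves can be removed. They described the children of a vertex as an infinite-server queue and derived an equation for the lifetime. Equation~\eqref{eq:FP} extends their idea to general rates. The loss of a power law under strong \emph{uniform} removal was found by master equations in related linear models~\cite{MGN,BMRS}. Locating extreme vertices by counting births in time windows follows~\cite{BB,HL}. The centring in the proof of Theorem~\ref{thm:slln} is familiar from the fluctuation theory of CMJ processes, see~\cite{IKM}. That theory allows the \emph{characteristic} of an individual to depend on its descendants. Here the \emph{reproduction} does too.

\section{Methodology: a branching process with feedback}\label{sec:method}

\textbf{Ulam-Harris tree.} Individuals are elements of $\mathcal U=\bigcup_{j\ge0}\N^j$, with root $\varnothing$. The $i$th child of $v$ is $vi$, and $|v|$ is the generation of $v$. Each $v$ has a mark $\omega_v=(\Pi^b_v,\Pi^d_v)$. All the $\Pi$'s are independent unit-rate Poisson processes on $(0,\infty)^2$.

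The process $\bp$ starts with the root at time zero. Suppose that $v$ is alive and has $k$ alive children just before reaching age $t$. It gives birth at this age if $\Pi^b_v$ has a point in $\{t\}\times(0,b(k)]$, and dies if $\Pi^d_v$ has a point in $\{t\}\times(0,d(k)]$. The total birth rate is at most $2B$ times the number of alive individuals, so there is no explosion.

These rules do not refer to the parent of $v$. The family of $v$, run on the age of $v$, is therefore the same construction applied to $\omega^{(v)}=(\omega_{vu})_{u\in\mathcal U}$. We use this to define the lifetime $L^{(v)}$, and the age $S_i^{(v)}\in(0,\infty]$ at the $i$th birth, whether or not $v$ is ever born. Birth times are given by $\sigma_\varnothing=0$ and $\sigma_{vi}=\sigma_v+S_i^{(v)}$. We drop the superscript for the root and set $\xi=\sum_{i:S_i<\infty}\delta_{S_i}$.

\textbf{Continuous-time embedding.} Let $N(t)$ count the births and deaths in $[0,t]$, including the birth of the root, and let $\tau_n=\inf\{t:N(t)=n\}$. Give the individual $v$ the label $N(\sigma_v)$.

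\begin{proposition}\label{prop:embed}
The process $(\bp(\tau_n))_{n}$ is the PAVR model. Equation~\eqref{eq:FP} has a unique solution, and iterating it from any service law converges to this solution. The lifetime of the root, together with its degree process up to death, is distributed as $(L,(Y_t)_{t<L})$. The intensity of $\xi$ is $\mu(t)\dd t$.
\end{proposition}

\begin{proof}
The first claim is the description of a continuous-time Markov chain by its jump chain. Now build $Y$ from the arrival clock $\Pi^b_\varnothing$ and the i.i.d.\ service times $L^{(1)},L^{(2)},\ldots$. It equals the degree of the root until the root dies, and it is independent of $\Pi^d_\varnothing$. Hence $\P(L^{(\varnothing)}>t\mid Y)=e^{-\Lambda_t}$. This gives~\eqref{eq:FP} and the formula for the intensity.

Let $G$ be any law on $(0,\infty]$. Modify $\bp$ so that individuals in generation $j$ are childless and have i.i.d.\ lifetimes with law $G$. By induction, the lifetime of the root then has the law of the $j$th iterate of $G$. The modified process agrees with $\bp$ until the first birth in generation $j$, and that time tends to infinity with $j$. So the iterates converge to the law of $L^{(\varnothing)}$, which also proves uniqueness.
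\end{proof}

\textbf{Characteristics.} The point processes $\xi(\omega^{(v)})$ are dependent. However,
\begin{equation}\tag{Pr}\label{Pr}
S_i\text{ is a function of }\omega_\varnothing,\omega^{(1)},\ldots,\omega^{(i-1)}\text{ only.}
\end{equation}
The rest of this section applies to any i.i.d.\ marks and any $0<S_1\le S_2\le\cdots\le\infty$ that satisfy~\eqref{Pr}, provided that $\xi$ has an intensity $\mu(t)\dd t$.

Order $\mathcal U$ lexicographically, with ancestors before descendants. Let $\mathcal H_v$ be generated by the marks of the individuals that strictly precede $v$. By~\eqref{Pr}, $\sigma_v$ is $\mathcal H_v$-measurable, whereas $\omega^{(v)}$ is independent of $\mathcal H_v$. Induction on $j$ now gives, for $\Psi\ge0$,
\begin{equation}\label{eq:m21}
\E\sum_{|v|=j,\ \sigma_v<\infty}\Psi(\sigma_v,\omega^{(v)})=\int\E\Psi(x,\omega)\,\mu^{*j}(\mathrm dx).
\end{equation}
Set $U=\sum_{j\ge0}\mu^{*j}$. If $\widehat\mu(\lambda)=1$ with $\lambda>0$, then $e^{-\lambda x}U(\mathrm dx)$ is a renewal measure. Therefore
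\begin{equation}\label{eq:U}
\sup_{y\geq0}\int_{[y,y+1]}e^{-\lambda x}\,U(\mathrm dx)<\infty,\qquad U([0,y])\le Ce^{\lambda y}.
\end{equation}
Write $\widehat\xi(\theta)=\sum_ie^{-\theta S_i}$. For a function $\chi(t,\omega)$ that vanishes for $t<0$, put $Z_t^\chi=\sum_v\chi(t-\sigma_v,\omega^{(v)})$. Sums over $v$ include only individuals that are born.

\begin{theorem}[Strong law with feedback]\label{thm:slln}
Assume~\eqref{Pr} and $\widehat\mu(\lambda)=1$. Suppose that $\widehat\xi(\gamma)\in L^p$ for some $\gamma\in(0,\lambda)$ and $p\in(1,2]$. Then $W_j=\sum_{|v|=j}e^{-\lambda\sigma_v}$ converges almost surely and in $L^p$ to some $W$ with $\E W=1$. If $\chi$ is non-decreasing in $t$ and $\|\chi(t)\|_p\le Ce^{\gamma t}$, then almost surely
\[
e^{-\lambda t}Z_t^\chi\longrightarrow c_\chi W,\qquad\text{where } c_\chi=\frac{\int_0^\infty e^{-\lambda t}\,\E\chi(t)\dd t}{\int_0^\infty te^{-\lambda t}\mu(t)\dd t}.
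\]
\end{theorem}

\begin{proof}
Let $\zeta(x,\omega)$ have mean zero for each $x$. If $u$ precedes $v$ in the same generation, then $\sigma_u$ and $\omega^{(u)}$ are $\mathcal H_v$-measurable. So any finite set of the terms $e^{-\lambda\sigma_v}\zeta(\sigma_v,\omega^{(v)})$ with $|v|=j$, taken in lexicographic order, is a sequence of martingale differences. For martingale differences, the von Bahr--Esseen inequality~\cite{vBE} states that $\E|\sum X_i|^p\le2\sum\E|X_i|^p$. With~\eqref{eq:m21} and Fatou's lemma, we obtain
\begin{equation}\label{eq:vbe}
\E\Big|\sum_{|v|=j}e^{-\lambda\sigma_v}\zeta(\sigma_v,\omega^{(v)})\Big|^p\le2\int e^{-p\lambda x}\,\E|\zeta(x,\omega)|^p\,\mu^{*j}(\mathrm dx)
\end{equation}
whenever the sum converges absolutely. In both uses below, absolute convergence follows from~\eqref{eq:m21}.

Taking $\zeta=\widehat\xi(\lambda)-1$ gives $\|W_{j+1}-W_j\|_p\le C\widehat\mu(p\lambda)^{j/p}$. Since $\widehat\mu(p\lambda)<1$ and $\E W_j=1$, the first claim follows.

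By~\eqref{eq:m21}, the function $m(t)=e^{-\lambda t}\E Z^\chi_t$ solves the renewal equation
\[
m(t)=e^{-\lambda t}\E\chi(t)+\int_0^\infty m(t-x)e^{-\lambda x}\mu(x)\dd x.
\]
The kernel is a probability density with an exponential moment, and the first term decays exponentially. In this situation the key renewal theorem holds at an exponential rate~\cite[Theorem VII.2.10]{Asm}. Thus $\widetilde m=m-c_\chi$ satisfies $|\widetilde m(t)|\le Ce^{-\eps t}$ for all small $\eps>0$. This bound holds for all real $t$, since $m(t)=0$ for $t<0$. Choose $\eps<\lambda-\gamma$ so that $p(\lambda-\eps)>\lambda$, and define
\[
\phi(t,\omega)=e^{-\lambda t}\chi(t)+\sum_ie^{-\lambda S_i}\widetilde m(t-S_i)-\widetilde m(t),\qquad t\in\mathbb R.
\]
The renewal equation gives $\E\phi(t)=0$. Also $\|\phi(t)\|_p\le Ce^{-\eps t}$, because $\widehat\xi(\lambda-\eps)\in L^p$.

Put $R_j=\sum_{|v|=j}e^{-\lambda\sigma_v}\widetilde m(t-\sigma_v)$. Then
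\[
\sum_{|v|=j}e^{-\lambda\sigma_v}\phi(t-\sigma_v,\omega^{(v)})=e^{-\lambda t}\sum_{|v|=j}\chi(t-\sigma_v,\omega^{(v)})+R_{j+1}-R_j.
\]
Only finitely many individuals are born by time $t$, so $R_j=-c_\chi W_j$ for all large $j$. Summing over $j$ and applying~\eqref{eq:vbe} to each generation yields
\[
\|e^{-\lambda t}Z^\chi_t-c_\chi W\|_p\le|\widetilde m(t)|+Ce^{-\eps t}\sum_{j\ge0}\widehat\mu(p(\lambda-\eps))^{j/p}\le Ce^{-\eps t}.
\]
By Borel--Cantelli, convergence holds almost surely along each lattice $j^{-1}\N$, $j\in\N$. Monotonicity of $Z^\chi_t$ extends it to all $t$.
\end{proof}

\textbf{Persistence in BP.} Let $\cA_t^\ct$ be the set of individuals alive at time $t$, and let $D_t^\ct$ be their maximum degree. Let $O_t^\ct$ be the earliest birth time in $\cA_t^\ct$, and $I^\ct_t$ the earliest among those of degree $D_t^\ct$. Then
\begin{equation}\label{eq:labels}
O_n=N(O^\ct_{\tau_n}),\qquad I_n=N(I^\ct_{\tau_n}),\qquad D_n=D^\ct_{\tau_n}.
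\end{equation}
Since $\tau_n$ is random, we prove estimates that hold throughout a window $J_{K,t}=[t-K,t+K]$.

\section{Heuristic explanation of the main results}\label{sec:heur}

This section is informal and is not used in the proofs.

\textbf{Hubs versus turnover.} When a vertex has many children, each of them raises its birth rate by about $\beta$ for a time distributed as $L$. Its children therefore behave like a branching population with mean offspring $\beta\E L$. If this mean exceeds one, the degree grows like $e^{\alpha u}$ in the age $u$. If it is below one, the degree keeps returning to small values, and age is no advantage. The few oldest vertices then lose to the many younger ones.

\textbf{The oldest versus the richest.} A hub reaches age $u$ with probability of order $e^{-d^*u}$, and about $e^{\lambda(t-u)}$ vertices are born near time $t-u$. So the oldest hub at time $t$ has age about $a=\lambda t/(\lambda+d^*)$, and its degree is of order $e^{\alpha a}$. It is among the oldest vertices unless there is a more likely way to survive than by being a hub. The last condition in~\eqref{eq:crit} excludes this.

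\textbf{The exponent $2/3$.} In Corollary~\ref{cor:23}, the degree at level $k$ has drift $k^\gamma$ and variance of order $k$ per unit time. Passing one level adds about $k/k^{3\gamma}$ to the variance of the travel time. A head start lasts when these contributions are summable.

\section{Preliminaries: the queue of alive children}\label{sec:prelim}

Set $R_0=b(0)+d(0)$ and $\bar d=\sup_kd(k)$. The queue can remain empty, so $F(t)\ge e^{-R_0t}$. By~\eqref{eq:FP}, $F$ is absolutely continuous, with hazard rate $h(t)=\E[d(Y_t)\mid L>t]\le\bar d$.

Let $X_t$ be the multiset of the ages of the customers present, so that $Y_t=|X_t|$. This is a Markov process: ages grow at unit speed, a customer of age $a$ leaves at rate $h(a)$, and customers arrive at rate $b(|X_t|)$. We write $\P_x$ for its law started from $x$, and again let $\P_x(L>t\mid X)=e^{-\Lambda_t}$. Comparing the arrivals with a Yule process of rate $B$ gives, for $p\ge1$,
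\begin{equation}\label{eq:yule}
\E_x\sup_{u\le T}(1+Y_u)^p\le C_{p,T}(1+|x|)^p,\qquad\E\,\xi([0,T])^2\le Ce^{2BT}.
\end{equation}

Let $g$ be positive, bounded and locally absolutely continuous, with $g'=O(1+h)$. For $V(x)=\sum_{a\in x}g(a)$ and smooth $\Phi$, the generator of $X$ acts on $f=\Phi(V)$ by
\[
\cG f(x)=\Phi'(V)\sum_{a\in x}g'(a)+b(|x|)\big[\Phi(V+g(0))-\Phi(V)\big]+\sum_{a\in x}h(a)\big[\Phi(V-g(a))-\Phi(V)\big].
\]
The process $f(X_t)-\int_0^t\cG f(X_u)\dd u$ is a local martingale, localised by the arrival times. Suppose that $f,r\ge0$ and $(\cG-d)f\le\rho f+r$ for some real $\rho$, where $d$ stands for $d(|x|)$. Applying Fatou's lemma to $e^{-\rho t-\Lambda_t}f(X_t)$ along the localising sequence gives
\begin{equation}\label{eq:dyn}
\E[f(X_t);L>t]\le e^{\rho t}\Phi(0)+\int_0^te^{\rho(t-u)}\,\E[r(X_u);L>u]\dd u.
\end{equation}
The next three lemmas are proved in Appendix~\ref{app}.

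\begin{lemma}[Remaining lifetime]\label{lem:life}
Suppose that $\liminf_kd(k)>0$. There is $c>0$ such that $F(a+1)\le(1-c)F(a)$ for all $a\geq0$. For every $k_0$ there is $c'>0$ such that $\P_x(L>u)\ge c'e^{-R_0u}$ whenever $|x|\le k_0$ and $u\ge0$.
\end{lemma}

\begin{lemma}[Reaching a given degree]\label{lem:boost}
If $\inf_kb(k)>0$, then $\inf_x\P_x(Y_1\ge j)>0$ for every $j$.
\end{lemma}

\begin{lemma}[Discounted workload]\label{lem:V}
Suppose that $\bar d<\infty$. Let $\theta>0$, or let $\theta=0$ and $\liminf_kd(k)>0$. Define
\[
g_\theta(a)=\int_0^\infty e^{-\theta u}\frac{F(a+u)}{F(a)}\dd u,\qquad V_\theta(x)=\sum_{a\in x}g_\theta(a).
\]
Then $c\le g_\theta\le C$, so that $c|x|\le V_\theta(x)\le C|x|$. Furthermore,
\begin{align}
\cG V_\theta&=\theta V_\theta-|x|+\ell(\theta)\,b(|x|),\label{eq:GV}\\
|\cG\Phi(V_\theta)-\Phi'(V_\theta)\,\cG V_\theta|&\le C(1+V_\theta)\sup\{|\Phi''(z)|:z\ge0,\ |z-V_\theta|\le C\},\label{eq:taylor}
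\end{align}
where $C$ does not depend on $\Phi$.
\end{lemma}

We write $m_p(t)=\E[(1+Y_t)^p;L>t]$.

\section{The oldest alive individual}\label{sec:old}

\subsection{Growth of the branching process}

\begin{proposition}\label{prop:growth}
We have $\P(\cS)>0$ if and only if $\widehat\mu(0)>1$. Under~\eqref{Ma}, the following hold $\Ps$-almost surely. The quantities $e^{-\lambda t}N(t)$ and $e^{-\lambda t}|\cA_t^\ct|$ have finite positive limits. The proportion of alive individuals of degree $k$ converges to $p_k>0$. In particular, $D_t^\ct\to\infty$ and
\begin{equation}\label{eq:clock}
\sup_{t\ge0}|\log N(t)-\lambda t|<\infty,\qquad\sup_n|\tau_n-t_n|<\infty.
\end{equation}
\end{proposition}

\begin{proof}
We start with a zero--one law. Let $\cE$ be an event of positive probability concerning the evolution of $\bp$. The family of a newborn is a copy of $\bp$ independent of the past, and on $\cS$ there are infinitely many births. By L\'evy's zero--one law, almost surely on $\cS$ the family of some individual realises $\cE$.

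Suppose that $\widehat\mu(0)\le1$. By~\eqref{eq:m21}, every generation has mean size at most one. If $\P(\cS)>0$, then for each $j$ it has positive probability that the root has $j$ children who all found infinite families. Since generations are finite, each such family meets all later generations. The zero--one law now shows that the generation sizes tend to infinity on $\cS$. This contradicts Fatou's lemma.

Suppose that $\widehat\mu(0)>1$. Keep only the first $j$ children of each individual, and only those born before it reaches age $j$. For large $j$ the pruned process satisfies the hypotheses of Theorem~\ref{thm:slln}, with its own Malthusian parameter. It is therefore infinite with positive probability.

Now assume~\eqref{Ma}. Take $\theta<\gamma<\lambda$ with $\theta>0$ and $\widehat\mu(\theta)<\infty$, and let $\xi_j=\xi([j,j+1))$. H\"older's inequality and~\eqref{eq:yule} give
\[
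\E\xi_j^p\le(\E\xi_j)^{2-p}(\E\xi_j^2)^{p-1}\le Ce^{((2-p)\theta+2(p-1)B)j}.
\]
Hence $\widehat\xi(\gamma)\le\sum_je^{-\gamma j}\xi_j$ lies in $L^p$ for $p>1$ close to one, and Theorem~\ref{thm:slln} applies. Since $W\ge e^{-\lambda\sigma_v}W(\omega^{(v)})$, the zero--one law gives $W>0$ on $\cS$.

The characteristics $\ind_{\{t\ge0\}}$ and $\ind_{\{t\ge L\}}$ handle $N(t)$ and $|\cA_t^\ct|$. For $k\ge1$, the indicator $\ind_{\{Y_t\ge k,L>t\}}$ is the number of entrances into this state up to time $t$, minus the number of exits. Both numbers are non-decreasing and dominated by a Poisson variable of mean $b(k-1)t$. So the theorem applies to both, and the proportions converge to $p_k$. Finally, $p_k>0$ because $b>0$.
\end{proof}

A \emph{leaf} is an alive individual of degree zero. By the Markov property, the future lives of the leaves present at time $u$ are independent copies of the life of the root. This recovers the independence that we need for lower bounds.

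\begin{lemma}[Counting individuals]\label{lem:count}
Assume~\eqref{Ma}.
\begin{enumerate}
\item For each $\eps>0$ there is $y\ge1$ with the following property. Let $\cE$ be an event concerning $(L,(Y_t)_{t<L})$, and let $\P(\cE)e^{\lambda u}\ge y$. With $\Ps$-probability at least $1-\eps$, the future life of some leaf present at time $u$ realises $\cE$.
\item Let $p\ge1$ and $x\le t+K$. An individual born at time $x$ is alive with degree at least $k$ at some time in $J_{K,t}$ with probability at most $C_{p,K}\,k^{-p}\,m_p((t-K-x)^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{prop:growth}, there is $c>0$ such that, for all large $u$, there are at least $ce^{\lambda u}$ leaves with $\Ps$-probability at least $1-\eps/2$. Our condition forces $u\ge\lambda^{-1}\log y$. The probability that there are this many leaves and none realises $\cE$ is at most $e^{-cy}$. Take $y$ large.

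(2) The individual must be alive at age $(t-K-x)^+$. Apply~\eqref{eq:yule} from that age, and then Markov's inequality.
\end{proof}

\subsection{The birth time of the oldest individual}
Equation~\eqref{eq:s} and $F(u)\ge e^{-R_0u}$ give $t-s(t)\ge\lambda t/(\lambda+R_0)$. In particular, $t-s(t)\to\infty$.

\begin{proposition}\label{prop:old}
Assume~\eqref{Ma}. For all $K,\eps>0$ there is $M$ such that, for all large $t$,
\[
\Ps\big(|O_u^\ct-s(t)|\le M\text{ for all }u\in J_{K,t}\big)\ge1-\eps.
\]
\end{proposition}

\begin{proof}
Write $s=s(t)$ and let $M\ge K$. By~\eqref{eq:m21} and~\eqref{eq:U}, the expected number of individuals born before $s-M$ and alive at $t-K$ is at most $Ce^{\lambda(s-M)}F(t-s)=Ce^{-\lambda M}$.

A leaf present at time $s+M$ survives beyond $t+K$ with probability at least $F(t-s)$. Since $e^{\lambda(s+M)}F(t-s)=e^{\lambda M}$, Lemma~\ref{lem:count}(1) provides such a leaf when $M$ is large.
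\end{proof}

\section{The individual with the largest degree in the hub regime}\label{sec:hub}

In this section we assume (Reg) with $d^*<\infty$. Some estimates also apply in the turnover regime, where we set $\alpha=0$.

\begin{proposition}[Moments]\label{prop:mom}
For all $p,\eps>0$, we have $m_p(t)\le Ce^{((p\alpha-d^*)^++\eps)t}$. In the hub regime, if $p\ge1$ and $p\alpha>d^*$, then $m_p(t)\le Ce^{(p\alpha-d^*)t}$.
\end{proposition}

\begin{proof}
Let $\theta>\alpha$. Then $\beta\ell(\theta)<1$, so~\eqref{eq:GV} gives $\cG V_\theta\le\theta V_\theta+C$. For $f=(1+V_\theta)^p$, \eqref{eq:taylor} yields
\[
(\cG-d)f\le(p\theta-d^*+o(1))f\qquad\text{as }|x|\to\infty.
\]
For $\theta$ close to $\alpha$, it follows that $(\cG-d)f\le((p\alpha-d^*)^++\eps)f+C$. The first claim follows from~\eqref{eq:dyn}.

In the hub regime, take $V=V_\alpha$. Since $\ell(\alpha)=1/\beta$,
\begin{equation}\label{eq:Va}
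\cG V=\alpha V+O((1+V)^{1-\eta}).
\end{equation}
Thus $f=(1+V)^p$ satisfies $(\cG-d)f\le(p\alpha-d^*)f+C(1+V)^{p-\eta}$. The first claim bounds $m_{p-\eta}$ by an exponential of rate strictly below $p\alpha-d^*$; if $p=\eta$, simply use $m_0\le1$. Apply~\eqref{eq:dyn} again.
\end{proof}

\begin{proposition}[Becoming a hub]\label{prop:escape}
In the hub regime there is $c>0$ such that, for all $x$ and all $t\ge0$,
\begin{equation}\label{eq:escape}
\P_x\big(L>t,\ Y_u\ge ce^{\alpha u}\text{ for all }u\ge1\big)\ge ce^{-d^*t}.
\end{equation}
Consequently $\psi(t):=e^{d^*t}F(t)$ is bounded away from zero, and it is either bounded or tends to infinity.
\end{proposition}

\begin{proof}
Let $V=V_\alpha$. By~\eqref{eq:Va} and~\eqref{eq:taylor},
\[
\log(1+V(X_t))=\log(1+V(X_0))+\alpha t+\int_0^tO\big((1+V(X_u))^{-\eta}\big)\dd u+Q_t.
\]
Here $Q$ is a local martingale whose predictable quadratic variation grows at rate $O((1+V)^{-1})$.

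Suppose that $V(X_0)=z$, and let $T$ be the first time at which $1+V(X_t)<(1+z)e^{\alpha t-1}$. Up to time $T$, the integral is $O(z^{-\eta})$ and the quadratic variation is $O(1/z)$. For large $z$, the event $T<\infty$ therefore forces $Q_T\le-1/2$. By Doob's inequality, this has probability at most $1/2$.

Lemma~\ref{lem:boost} lets us reach such a value of $z$ at time one. Hence, with probability bounded below uniformly in $x$, we have $Y_u\ge ce^{\alpha u}$ for all $u\ge1$. On this event $\int_0^\infty|d(Y_u)-d^*|\dd u\le C$ by (Reg). This proves~\eqref{eq:escape}.

The Markov property and~\eqref{eq:escape} give $\psi(t')\ge c\psi(t)$ for all $t'\ge t\ge0$. The last claim follows.
\end{proof}

\begin{corollary}\label{cor:Ma}
If $\widehat\mu(0)>1$, then~\eqref{Ma} holds. In the hub regime we then have $\kappa>1$, and there is $\eps>0$ such that, for all $k>0$ and $u\ge0$,
\begin{equation}\label{eq:peak}
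\min_{p\in\{\kappa-\eps,\kappa+\eps\}}k^{-p}m_p(u)\le Ck^{-\kappa}e^{\lambda u}e^{-\eps|\alpha u-\log k|}.
\end{equation}
\end{corollary}

\begin{proof}
Since $\mu\le Bm_1$, we have $\widehat\mu(\theta)<\infty$ for $\theta>\theta_0:=(\alpha-d^*)^+$. If $\theta_0=0$, then $\widehat\mu(\theta)\uparrow\widehat\mu(0)>1$ as $\theta\downarrow0$. If $\theta_0>0$, then~\eqref{eq:escape} gives $\mu(t)\ge ce^{\theta_0t}$ for $t\ge1$, so that $\widehat\mu(\theta)\uparrow\infty$ as $\theta\downarrow\theta_0$. In both cases continuity gives a solution $\lambda>\theta_0$.

In the hub regime this implies $\kappa>1$. Also $\kappa\alpha-d^*=\lambda>0$. So the second bound of Proposition~\ref{prop:mom} applies to $p=\kappa\pm\eps$ for small $\eps$, and gives~\eqref{eq:peak}. We choose $\eps<\kappa-1$.
\end{proof}

\begin{proposition}[The richest individual]\label{prop:rich}
Assume~\eqref{Hub} and $\widehat\mu(0)>1$, and let $a=\lambda t/(\lambda+d^*)$. For all $K,\eps'>0$ there is $M$ such that, for all large $t$,
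\[
\Ps\big(|I_u^\ct-(t-a)|\le M\text{ and }|\log D_u^\ct-\alpha a|\le M\text{ for all }u\in J_{K,t}\big)\ge1-\eps'.
\]
\end{proposition}

\begin{proof}
Consider a leaf present at time $t-a+M_1$. By~\eqref{eq:escape}, with probability at least $ce^{-d^*(a+K)}$ it is alive throughout $J_{K,t}$ with degree at least $ce^{\alpha(a-M_1-K)}$. Since $\lambda(t-a)=d^*a$, Lemma~\ref{lem:count}(1) applies for large $M_1$. Hence there is $y_0>0$ such that, with $\Ps$-probability at least $1-\eps'/2$,
\[
D_u^\ct\ge y_0e^{\alpha a}\qquad\text{for all }u\in J_{K,t}.
\]

Now let $k=ye^{\alpha a}$, so that $k^{-\kappa}=y^{-\kappa}e^{-\lambda t}$. Count the individuals born in a set $A$ that are alive with degree at least $k$ at some time in $J_{K,t}$. By~\eqref{eq:m21}, Lemma~\ref{lem:count}(2) and~\eqref{eq:peak}, their expected number is at most
\[
C_K\,y^{-\kappa}\int_Ae^{-\eps|\alpha(t-a-x)-\log y|}\,e^{-\lambda x}\,U(\mathrm dx).
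\]
For $A=[0,\infty)$, this is at most $C_Ky^{-\kappa}$ by~\eqref{eq:U}. Taking $y$ large gives the upper bound on $D_u^\ct$. For $y=y_0$ and $A=\{x:|x-(t-a)|>M\}$, it tends to zero as $M\to\infty$, uniformly in $t$. This locates $I_u^\ct$.
\end{proof}

\section{Lack of persistence in the turnover regime}\label{sec:turn}

The maximum degree may now change hands very quickly, and we do not try to follow it. We show instead that surviving for a long time does not give an individual a degree of the maximal order.

\begin{lemma}[A criterion]\label{lem:crit}
Assume~\eqref{Ma} and $\inf_tF(t+1)/F(t)>0$. Suppose that $k(t)\to\infty$ and that:
\begin{enumerate}
\item for every $y>0$, $\sup_{u\le t}\P(Y_u\ge yk(t)\mid L>u)\to0$ as $t\to\infty$;
\item for every $K$ there is $y>0$ such that $\Ps(D_u^\ct\ge yk(t)\text{ for all }u\in J_{K,t})\to1$.
\end{enumerate}
Then~\eqref{NP} holds.
\end{lemma}

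\begin{proof}
Fix $K$ and $M$, take $y$ from (2), and write $s=s(t)$. The expected number of individuals born by time $s+M$ and alive at $t-K$ is at most
\[
Ce^{\lambda(s+M)}F(t-K-s-M)\le C_{K,M}.
\]
Condition one of them on being alive at $t-K$. By (1), for any $y'>0$ its degree at that time is below $y'k(t)$ with probability $1-o(1)$, uniformly in its birth time. By~\eqref{eq:yule}, its degree then reaches $yk(t)$ during $J_{K,t}$ with probability at most $C_Ky'/y+o(1)$.

Since $y'$ is arbitrary, with high probability none of these individuals reaches degree $yk(t)$ in the window while alive. By (2), with $\Ps$-probability tending to one, $I_u^\ct>s+M$ for all $u\in J_{K,t}$. As $M$ is arbitrary, Proposition~\ref{prop:old} shows that $\inf_{u\in J_{K,t}}(I_u^\ct-O^\ct_u)\to\infty$ in $\Ps$-probability. Now use~\eqref{eq:labels} and~\eqref{eq:clock}.
\end{proof}

\subsection{Death rates that stay away from zero}

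\begin{proposition}\label{prop:poor}
Suppose that $\liminf_kd(k)>0$, and that $\E L\cdot\limsup_kb(k)/k<1$ or $d(k)\to\infty$. Then $m_p(t)\le C_pF(t)$ for all $p\ge1$ and $t\geq0$. If $\widehat\mu(0)>1$, then~\eqref{Ma} and~\eqref{NP} hold.
\end{proposition}

\begin{proof}
We first find $k_0$ and a function $f\ge c(1+|x|)^p$ such that
\begin{equation}\label{eq:lyap}
(\cG-d)f\le-(R_0+1)f+C\ind_{\{|x|\le k_0\}}.
\end{equation}
If $d(k)\to\infty$, take $f=(1+|x|)^p$, for which $\cG f\le Cf$. In the other case, take
\[
f(x)=\prod_{a\in x}\varphi(a),\qquad\text{where }\varphi(a)=(1+\eps^2)\,\E[e^{\eps(L-a)}\mid L>a].
\]
By Lemma~\ref{lem:life}, for small $\eps$ we have $1+\eps^2\le\varphi\le C$ and $\varphi(0)-1=\eps\E L+O(\eps^2)$. Differentiation gives $\varphi'+h(1-\varphi)=-\eps\varphi-\eps^2h$. Hence, for small $\eps$,
\[
\cG f\le\big(-\eps|x|+b(|x|)(\varphi(0)-1)\big)f\le(C-c|x|)f.
\]
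Since $f$ is bounded on $\{|x|\le k_0\}$, this proves~\eqref{eq:lyap}.

By Lemma~\ref{lem:life} and the Markov property,
\begin{equation}\label{eq:back}
F(t)\ge c'e^{-R_0(t-u)}\,\P(Y_u\le k_0,L>u)\qquad\text{for }u\le t.
\end{equation}
Combining~\eqref{eq:dyn}, \eqref{eq:lyap} and~\eqref{eq:back}, we get
\[
m_p(t)\le Ce^{-(R_0+1)t}+CF(t)\int_0^te^{-(t-u)}\dd u\le CF(t).
\]

In particular $\mu$ is bounded, so $\widehat\mu(0)>1$ implies~\eqref{Ma}. For large $k_0$ we have $\P(Y_t\le k_0\mid L>t)\ge1/2$ for all $t$, so~\eqref{eq:back} gives $F(t+1)\ge cF(t)$. Condition (1) of Lemma~\ref{lem:crit} holds for every $k(t)\to\infty$. Since $D_t^\ct\to\infty$ on $\cS$, condition (2) holds when $k(t)$ grows slowly enough.
\end{proof}

\subsection{Death rates that may vanish}
If $d^*=0$, Lemma~\ref{lem:life} is not available. We use exponential bounds that are strong enough to withstand the conditioning on survival.

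\begin{proposition}\label{prop:vanish}
Assume~\eqref{Ma}, $\bar d<\infty$, $b(k)/k\to\beta>0$ and $\beta\E L<1$. Then~\eqref{NP} holds.
\end{proposition}

\begin{proof}
We have $F(t+u)\ge e^{-\bar du}F(t)$. We verify Lemma~\ref{lem:crit} with $k(t)=t$.

\textbf{Step 1: a linear queue.} Choose $\beta'$ and $C_0$ with $\beta'\E L<1$ and $b(k)\le\beta'k+C_0$. Attach the service times to the points of the arrival clock, which does not change the law of the queue. Every customer of $Y$ is then also a customer of the queue with arrival rates $\beta'k+C_0$. The latter is a branching process with immigration at rate $C_0$, in which each customer produces others at rate $\beta'$ during its stay.

Let $Y_t^T$ count the customers of $Y$ who are present at $t$ and stay beyond $t+T$. Let $Z^T_u$ be the corresponding count at time $u$ for the family of a single customer in the linear queue, who arrives at time zero. Let $Z^{T,j}_u$ count only the first $j$ generations of this family. Put $\phi_j(u)=\E\exp(\theta Z_u^{T,j})-1$ and $A_j=\int_0^\infty\phi_j$. Then $\phi_0=0$ and
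\[
\phi_{j+1}(u)=\E\exp\Big(\theta\ind_{\{L>u+T\}}+\beta'\int_0^{\min\{L,u\}}\phi_j(u-x)\dd x\Big)-1.
\]
Using $e^{x+y}-1\le e^y(e^x-1+y)$ and integrating over $u$, we find
\[
A_{j+1}\le e^{\beta'A_j}\big(\eps_0+\beta'\E L\cdot A_j\big),\qquad\text{where }\eps_0=(e^\theta-1)\int_T^\infty F(u)\dd u.
\]
Since $\beta'\E L<1$, the sequence $(A_j)$ is bounded when $\eps_0$ is small enough. In that case
\[
\sup_t\E e^{\theta Y_t^T}\le\exp\big(C_0\sup\nolimits_jA_j\big)<\infty.
\]
This applies to $T=0$ with some $\theta>0$, and to every $\theta$ with $T$ large. Recall that $F(t)\ge e^{-\bar dt}$. By Markov's inequality, there is $C_1$ such that for every $\rho>0$ there is $T$ with
\begin{equation}\label{eq:long}
\P\big(Y_t\le C_1t,\ Y_t^T\le\rho t\mid L>t\big)\to1.
\end{equation}

\textbf{Step 2: condition (1).} The function $z(u)=\E Z_u^0$ has integral $\E L/(1-\beta'\E L)<\infty$. Condition on the past at time $t$ and on the remaining service times, and run the linear queue from this configuration. For fixed $T'>T$, it dominates $Y_{t+T'}$ by a sum of independent family sizes. This sum has mean at most
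\[
C+CY_t^T+\beta'Y_t\int_{T'-T}^{T'}z(u)\dd u,
\]
with $C$ independent of $T$ and $T'$. Its variance is at most $C_{T'}(1+Y_t)$, by comparison with Yule processes.

Given $y>0$, choose first $\rho$, then $T$, then $T'$, so that the mean is below $yt/2$ on the event in~\eqref{eq:long} for large $t$. Chebyshev's inequality gives $\P(Y_{t+T'}\ge yt\mid L>t)\to0$. Conditioning on $L>t+T'$ instead costs at most the fixed factor $e^{\bar dT'}$. So $Y_u/u\to0$ in probability conditionally on $L>u$. Together with~\eqref{eq:yule} for bounded $u$, this gives (1).

\textbf{Step 3: condition (2).} We have $b(j)\ge c(j+1)$ for all $j$. Consider the event that the first $k$ customers have service times above $1+2K$, that they arrive by time one, and that $L>1+2K$. By comparison with a Yule process of rate $c$, its probability is at least
\[
F(1+2K)^k(1-e^{-c})^ke^{-\bar d(1+2K)}\ge e^{-C_Kk}\qquad\text{for }k\geq1.
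\]
Apply Lemma~\ref{lem:count}(1) at time $t-K-1$, with $k=\lceil yt\rceil$ and $y<\lambda/C_K$.
\end{proof}

\subsection{The critical case}

\begin{proposition}\label{prop:critical}
Assume~\eqref{Ma}, $d(k)\to d^*\in(0,\infty)$ and $b(k)\E L=k+o(\sqrt k)$. Then~\eqref{NP} holds.
\end{proposition}

\begin{proof}
Again $F(t+1)\ge e^{-\bar d}F(t)$. We verify Lemma~\ref{lem:crit} with $k(t)=t^2$. Let $V=V_0$ be as in Lemma~\ref{lem:V}, and write $V(t)=V(X_t)$. By~\eqref{eq:GV}, $\cG V=o(\sqrt V)$ as $V\to\infty$. The martingale part of $V(t)$ has bounded jumps. Its predictable quadratic variation grows at a rate between $c(1+V)$ and $C(1+V)$.

\textbf{Step 1: climbing.} We claim that there is $c_1\in(0,1)$ such that, for every $T\ge1$ and every $x$ with $z=V(x)$ large enough in terms of $T$,
\begin{equation}\label{eq:climb}
\P_x\Big(\sqrt{V(T)}\ge\sqrt z+c_1,\ \inf_{u\le T}V(u)\ge z/2\Big)\ge c_1.
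\end{equation}
Stop the process when $V$ leaves $[z/2,2z]$, and let $Q$ be the stopped martingale part at time $T$. The accumulated drift is $o(\sqrt z)$ as $z\to\infty$, and $\E_xQ^2\le CzT$. By Doob's inequality, the probability of stopping before $T$ tends to zero. Hence $\E_xQ^2\ge czT$ for large $z$. The Burkholder--Rosenthal inequality gives $\E_xQ^4\le C(zT)^2$.

Since $Q$ is centred, H\"older's inequality yields $\E_xQ^+=\E_x|Q|/2\ge c\sqrt{zT}$. By Paley--Zygmund, $\P_x(Q\ge c\sqrt{zT})\ge c$. None of these constants depends on $T$, so~\eqref{eq:climb} follows.

\textbf{Step 2: condition (2).} Use Lemma~\ref{lem:boost}, and then apply~\eqref{eq:climb} repeatedly with $T=1$. With probability at least $c_Ke^{-C_2j}$, the root is alive and has degree at least $cj^2$ at all ages in $[j+1,j+1+2K]$. Apply Lemma~\ref{lem:count}(1) at time $t-K-j-1$, with $j=\lfloor\rho t\rfloor$ and $\lambda(1-\rho)>C_2\rho>0$.

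\textbf{Step 3: condition (1).} Fix $\eps\in(0,1)$ and choose $T\geq1$ with $c_1\ge e^{-\eps^2T/2}$. From any state, Lemma~\ref{lem:boost} and~\eqref{eq:climb} allow the queue to reach a high level and stay there for a time $u$, with probability at least $c_\eps e^{-\eps^2u/2}$. We choose the level so high that $d\le d^*+\eps^2/2$ there. It follows that
\begin{equation}\label{eq:stay}
F(t)\ge c_\eps e^{-(d^*+\eps^2)(t-u)}F(u)\qquad\text{for }u\le t.
\end{equation}

Let $f=\exp(\eps\sqrt{1+V})$. By~\eqref{eq:taylor}, $\cG f\le(C_3\eps^2+o(1))f$ as $|x|\to\infty$, with $C_3$ independent of $\eps$. Therefore $(\cG-d)f\le(2C_3\eps^2-d^*)f+C_\eps$. From~\eqref{eq:dyn} and~\eqref{eq:stay} we obtain
\[
\E[f(X_u)\mid L>u]\le C_\eps e^{(2C_3+1)\eps^2u}.
\]
Thus, for $u\le t$,
\[
\P(Y_u\ge yt^2\mid L>u)\le C_\eps\exp\big((2C_3+1)\eps^2t-c\eps\sqrt y\,t\big).
\]
This tends to zero when $\eps$ is small enough in terms of $y$.
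\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By~\eqref{eq:clock}, we have $\tau_n\in J_{K,t_n}$ for all $n$, with $\Ps$-probability tending to one as $K\to\infty$. By~\eqref{eq:labels} and~\eqref{eq:clock}, the differences $\log O_n-\lambda O^\ct_{\tau_n}$ and $\log I_n-\lambda I^\ct_{\tau_n}$ are almost surely bounded in $n$. We use these facts to transfer the window estimates to discrete time.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The survival criterion and~\eqref{eq:pk} follow from Proposition~\ref{prop:growth}. The statement on $O_n$ follows from Proposition~\ref{prop:old}. Clearly~\eqref{Ma} implies $\widehat\mu(0)>1$. Under (Reg), the converse is Corollary~\ref{cor:Ma} if $d^*<\infty$, and Proposition~\ref{prop:poor} if $d^*=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We have
\[
\ell(\lambda)\sum_{j\ge k}p_j=\int_0^\infty e^{-\lambda u}\,\P(Y_u\ge k,L>u)\dd u.
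\]
In the hub regime, Markov's inequality and~\eqref{eq:peak} bound this by $Ck^{-\kappa}$. By~\eqref{eq:escape}, the integrand is at least $ce^{-(\lambda+d^*)u}$ once $u\ge1$ and $ce^{\alpha u}\ge k$. This gives the matching lower bound. The statements on $D_n$ and $I_n$ follow from Proposition~\ref{prop:rich}, since $\alpha a=\lambda t/\kappa$.

In the turnover regime, Propositions~\ref{prop:mom} and~\ref{prop:poor} give $m_p(u)\le C_pe^{\lambda u/2}$ for all $p\ge1$. Hence $(p_k)$ has all moments. By Lemma~\ref{lem:count}(2) and~\eqref{eq:U}, the probability that $D_u^\ct\ge k$ at some $u\in J_{K,t_n}$ is at most $C_{p,K}\,nk^{-p}$. Take $k=n^\eps$ and $p>1/\eps$, and recall that $D_n\to\infty$ on $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Combine Lemma~\ref{lem:life} and Proposition~\ref{prop:poor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pers}]
In the hub regime, substituting $F(u)=e^{-d^*u}\psi(u)$ in~\eqref{eq:s} gives
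\[
s(t)=\frac{d^*t-\log\psi(t-s(t))}{\lambda+d^*}.
\]
By Theorems~\ref{thm:growth} and~\ref{thm:power}, the sequence
\[
\log\frac{I_n}{O_n}-\frac{\lambda}{\lambda+d^*}\log\psi(t_n-s(t_n))
\]
is tight under $\Ps$. Recall that $t_n-s(t_n)\to\infty$. Proposition~\ref{prop:escape} then gives~\eqref{P} when $\psi$ is bounded, and~\eqref{NP} otherwise.

In the turnover regime, \eqref{NP} follows from one of three results:
\begin{itemize}
\item Proposition~\ref{prop:poor}, if $d^*=\infty$, or if $d^*>0$ and $\beta\E L<1$;
\item Proposition~\ref{prop:vanish}, if $d^*=0$ and $\beta\E L<1$, in which case $\beta>0$ by assumption;
\item Proposition~\ref{prop:critical}, if $d^*<\infty$ and $\beta\E L=1$.\qedhere
\end{itemize}
\end{proof}

\section{Constant death rates: Theorem~\ref{thm:const}}\label{sec:const}

Let $d\equiv\delta>0$ and set $r=\lambda+\delta$. Now $L$ is exponential with rate $\delta$ and independent of $Y$, so $s(t)=\delta t/r$. The queue $Y$ is a birth-death chain with rates $b(k)$ upwards and $\delta k$ downwards.

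Let $H_k$ be the hitting time of $k$. The increments $G_k=H_{k+1}-H_k$ are independent. Conditioning on the first jump gives
\[
\frac1{\E e^{-\theta G_k}}=1+\frac{\theta+\delta k(1-\E e^{-\theta G_{k-1}})}{b(k)}.
\]
Expanding at $\theta=0$ shows that $\E G_k=w_k$ and $\E G_k^2=2v_k$. Since $v_k\ge w_k^2$,
\begin{equation}\label{eq:var}
v_k\le\Var(G_k)\le2v_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:const}, sufficiency]
Suppose that $\sum_kv_k<\infty$, and write $\bar H_k=\E H_k$. Then $w_k\to0$. Also $\bar H_k\to\infty$, because $w_k\ge1/b(k)$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\E e^{-\theta G_k}\le\exp(-\theta w_k+\theta^2v_k)$. Taking $\theta=r+1$, we obtain
\begin{equation}\label{eq:early}
\P(H_k\le u)\le Ce^{-(r+1)(\bar H_k-u)}.
\end{equation}

Next we show that the chain is unlikely to fall back. Let $k'$ be minimal with $\bar H_{k'}\ge\bar H_k+1$, and let $\eps_k=2\sum_{i\ge k}v_i$. For $j>k'$, let $\rho_j$ be the probability that the chain started at $k'$ hits $k$ before $j$. The passage times from $k$ to $j$ and from $k'$ to $j$ have variance at most $\eps_k$, and their means differ by at least one. Consider the event that the passage from $k'$ to $j$ exceeds its mean by at least $1/2$. By Chebyshev's inequality, its probability is at most $4\eps_k$. By the strong Markov property and Chebyshev's inequality, it is at least $\rho_j(1-4\eps_k)$.

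Letting $j\to\infty$, we see that the chain started at $k'$ ever hits $k$ with probability $O(\eps_k)$. Moreover, $\bar H_{k'}\le\bar H_k+2$ for large $k$, and $\Var(H_{k'})$ is bounded. So there is $C_0$ such that, for all large $k$,
\begin{equation}\label{eq:noreturn}
\P(Y_u\ge k\text{ for all }u\ge\bar H_k+C_0)\ge1/2.
\end{equation}

Fix $K$ and let $a=\lambda t/r$. Given $M$, let $k$ be maximal with $\bar H_k+C_0\le a-M-K$. Then $\bar H_k=a+O(1)$ as $t\to\infty$. By~\eqref{eq:noreturn}, a leaf present at time $t-a+M$ is alive with degree at least $k$ throughout $J_{K,t}$ with probability at least $e^{-\delta(a+K)}/2$. For large $M$, Lemma~\ref{lem:count}(1) provides such a leaf with $\Ps$-probability as close to one as we wish.

Now count the individuals born after $t-a+M'$ that are alive with degree at least $k$ at some time in $J_{K,t}$. By~\eqref{eq:early} and~\eqref{eq:U}, their expected number is at most
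\[
C_{K,M}\int_{x>t-a+M'}e^{-\delta(t-x)}e^{-(r+1)(x-t+a)}\,U(\mathrm dx)\le C_{K,M}\,e^{-M'}.
\]
So $I_u^\ct\le t-a+M'$ throughout the window, with probability close to one for large $M'$. Since $s(t)=t-a$, Proposition~\ref{prop:old} gives~\eqref{P}.
\end{proof}

For necessity we use two known facts. First, the passage time of a birth-death chain from $0$ to $k$ is a sum of independent exponential variables, and so has a log-concave density~\cite{Kei}. Second, a log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{LV}.

\begin{proof}[Proof of Theorem~\ref{thm:const}, necessity]
Suppose that $\sum_kv_k=\infty$ and, for a contradiction, that~\eqref{P} holds.

\textbf{Step 1: passing to fixed times.} We claim that
\begin{equation}\label{eq:avg}
\lim_{M\to\infty}\sup_{t\ge0}\int_t^{t+1}\Ps(I_u^\ct-O_u^\ct>M)\dd u=0.
\end{equation}
Let $\cE_A$ be the event that $\cS$ holds and that, for all $u\ge0$,
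\[
A^{-1}\le e^{-\lambda u}N(u)\le A\qquad\text{and}\qquad|\cA_u^\ct|\ge N(u)/A.
\]
By Proposition~\ref{prop:growth}, $\Ps(\cE_A)\to1$ as $A\to\infty$. On $\cE_A$, if $u\in[t,t+1]$ and $I_u^\ct-O^\ct_u>M$, then $n=N(u)$ lies in $[e^{\lambda t}/A,Ae^{\lambda(t+1)}]$, and the event
\[
\mathcal B_n=\cS\cap\{I_n/O_n\ge A^{-2}e^{\lambda M},\ |\cA_n|\ge n/A\}
\]
occurs. This event is determined by the jump chain. Given the jump chain, $\tau_{n+1}-\tau_n$ is exponential with rate at least $\delta|\cA_n|$. Summing over the above range of $n$,
\[
\int_t^{t+1}\P(\cE_A,\ I_u^\ct-O_u^\ct>M)\dd u\le\sum_n\frac{A}{\delta n}\P(\mathcal B_n)\le C_A\sup_n\P(\mathcal B_n).
\]
By~\eqref{P}, the right-hand side tends to zero as $M\to\infty$. This proves~\eqref{eq:avg}.

\textbf{Step 2: the first appearance of degree $k$.} Let $q_k(u)=\P(Y_u\ge k)$, with $q_k(u)=0$ for $u<0$. Define $a_k$ by
\[
e^{-ra_k}=\max_{u\ge0}e^{-ru}q_k(u),
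\]
and let $u_k\le a_k$ attain the maximum. Since $Y$ does not explode, $a_k\to\infty$.

Take $y$ from Lemma~\ref{lem:count}(1) with $\eps=1/4$, and set $t_k^*=(ra_k+\log y)/\lambda$. For $u\in[t_k^*,t_k^*+1]$, apply that lemma at time $u-u_k$ to the event $\{L>u_k,Y_{u_k}\ge k\}$. This is allowed because
\[
e^{\lambda(u-u_k)}e^{-\delta u_k}q_k(u_k)=e^{\lambda u-ra_k}\ge y.
\]
We obtain $\Ps(D_u^\ct\ge k)\ge3/4$.

Note that $u-s(u)=\lambda u/r\ge a_k$. By~\eqref{eq:avg} and Proposition~\ref{prop:old}, there is $M\in\N$ such that, for all large $k$, some $u\in[t_k^*,t_k^*+1]$ satisfies $\Ps(u-I_u^\ct\ge a_k-M)\ge3/4$. At this time, with $\Ps$-probability at least $1/2$, some alive individual has age at least $a_k-M$ and degree at least $k$. By~\eqref{eq:m21} and~\eqref{eq:U},
\begin{equation}\label{eq:contra}
\frac{\P(\cS)}2\le\int_{[0,u-a_k+M]}e^{-\delta(u-x)}q_k(u-x)\,U(\mathrm dx)\le C\sum_{j\ge-M}e^{-rj}\sup_{z\in[j,j+1]}q_k(a_k+z).
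\end{equation}

\textbf{Step 3: smoothing.} Let $f_k$ be the density of $H_k$. By the strong Markov property,
\[
q_k(u)=\int_0^\infty f_k(u-x)\,\P(Y_x\ge k\mid Y_0=k)\dd x.
\]
Since $f_k$ is unimodal, $q_k$ is Lipschitz with constant $2\sup f_k\le2\Var(H_k)^{-1/2}$. By~\eqref{eq:var}, this constant tends to zero. On the other hand, the definition of $a_k$ gives $q_k(a_k-z_0)\le e^{-rz_0}$ for every $z_0>0$. Hence $q_k(a_k+z)\to0$ locally uniformly in $z$. By dominated convergence, the right-hand side of~\eqref{eq:contra} tends to zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:23}]
Assumption (Reg) holds, and $\widehat\mu(0)\ge1/\delta>1$ because $b\ge1$. So~\eqref{Ma} holds. With $\eps_k=(k+1)^\gamma/b(k)\sim k^{\gamma-1}/\delta$, the recursions~\eqref{eq:wv} read
\[
w_k=(1-\eps_k)w_{k-1}+\eps_k(k+1)^{-\gamma},\qquad v_k=(1-\eps_k)v_{k-1}+\eps_k\cdot w_k^2/\eps_k.
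\]
Suppose that $x_k=(1-\eps_k)x_{k-1}+\eps_ky_k$ with $y_k\sim ck^\rho$. Since $k\eps_k\to\infty$, the ratio $z_k=x_k/k^\rho$ satisfies
\[
z_k=\big(1-\eps_k(1+o(1))\big)z_{k-1}+\eps_k(c+o(1)).
\]
As $\sum_k\eps_k=\infty$, it follows that $z_k\to c$. Applying this twice gives $w_k\sim k^{-\gamma}$ and $v_k\sim\delta k^{1-3\gamma}$. Now use Theorem~\ref{thm:const}.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Whether dead children count is not a minor modelling choice. If they do, a vertex keeps whatever advantage it has gained. If they do not, it must replace its children as they die, and $\beta\E L>1$ says that it can do so at a profit. For general $d$, our criteria involve the solution of~\eqref{eq:FP}, for which we have a convergent iteration but no closed form.

\textbf{Boundary cases.} Theorem~\ref{thm:pers} leaves out the case $\beta=d^*=0$, which contains the classical sublinear model without death. It also leaves out part of the critical case. Corollary~\ref{cor:23} shows that some restriction is needed there, since persistence depends on lower-order terms of $b$.

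\begin{problem}
Find the persistence criterion when $\beta=d^*=0$, and extend Theorem~\ref{thm:const} to non-constant death rates in the critical case $\beta\E L=1$.
\end{problem}

\textbf{Non-tree graphs.} If a new vertex has several parents, the lifetimes of the children of a vertex are no longer independent. The description by a queue then holds only approximately.

\begin{problem}
Do the analogues of Theorems~\ref{thm:power} and~\ref{thm:pers} hold when each new vertex connects to $m\ge2$ alive vertices?
\end{problem}

\appendix
\section{Proofs of preliminary results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:life}]
Choose $j\ge1$ and $c_0>0$ such that $d(k)\ge c_0$ for $k\ge j$ and $b(k)\ge c_0$ for $k<j$. By thinning, we can construct the life of an individual with a Poisson clock of rate $c_0$ that acts as follows. When it rings, the individual gives birth if its degree is below $j$, and dies otherwise. Other clocks supply the remaining rates.

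Start at age $a$, in any state. Suppose that this clock rings at least $j+1$ times in the next unit of time, and that the next $j$ children have lifetimes above one. These events are independent, and their joint probability $c>0$ does not depend on the state. If none of the first $j$ rings kills the individual, then all of them are births. Its degree is then at least $j$ at the next ring, which kills it. Hence $F(a+1)\le(1-c)F(a)$.

For the second claim, let $|x|\le k_0$. With probability at least $c^{k_0}$, all customers in $x$ leave within one unit of time. Given this, the probability of no arrival and no death up to time $u$ is at least
\[
\exp\Big(-\max_{k\le k_0}(b(k)+d(k))\Big)e^{-R_0u}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
It suffices that the arrival clock has at least $j$ points in $(0,1]\times(0,\inf b]$, and that the first $j$ new customers have service times above one. These events are independent, have positive probability, and do not depend on $x$.
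\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:V}]
Since $h\le\bar d$, we have $g_\theta\ge1/(\theta+\bar d)$. For $\theta>0$ we have $g_\theta\le1/\theta$. For $\theta=0$, boundedness follows from Lemma~\ref{lem:life}.

Write $g_\theta(a)=e^{\theta a}F(a)^{-1}\int_a^\infty e^{-\theta u}F(u)\dd u$. Differentiation gives $g_\theta'=(\theta+h)g_\theta-1$, and $g_\theta(0)=\ell(\theta)$. Hence
\[
\cG V_\theta=\sum_{a\in x}\big(g_\theta'(a)-h(a)g_\theta(a)\big)+b(|x|)g_\theta(0)=\theta V_\theta-|x|+\ell(\theta)b(|x|).
\]
Finally, the jumps of $V_\theta$ are bounded by $\sup g_\theta$, and their total rate is at most $B(1+|x|)+\bar d|x|$. Applying Taylor's formula to each jump gives~\eqref{eq:taylor}.
\end{proof}

\end{document}
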